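# Loewner curves at critical curvature and critical Hölder norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Loewner curve is simple if its Loewner curvature stays uniformly below 8 (Lind–Rohde), or if its driving function has Hölder-½ norm below 4 (Lind). We determine how fast these two critical values may be approached. In both cases the threshold is the divergence of a Dini integral. For drivers of finite variation we prove a pointwise criterion that raises the constant 2 of Shekhar–Tran–Wang to the optimal value 4. We also prove the Rohde–Viklund conjecture on the optimal Hölder exponent for all norms sufficiently close to 4, and for all monotone drivers.

## 1. Introduction

Let $T<\infty$ and let $\lambda:[0,T]\to\mathbb R$ be continuous. The Loewner equation
$$\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,$$
defines conformal maps $g_t:H_t=\mathbb H\setminus K_t\to\mathbb H$. We say that $\lambda$ *generates a slit* if $K_t=\gamma(0,t]\subset\mathbb H$ for a continuous injective curve $\gamma$ defined on the closed interval $[0,T]$.

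Where $\lambda$ is $C^2$, the *Loewner curvature* of [LR] is $LC=\lambda'^3/\lambda''$. By convention it is $0$ where $\lambda'=0$, and $+\infty$ where $\lambda''=0\ne\lambda'$.

### Known results

* Marshall–Rohde [MR] and Lind [L] proved that $\lambda$ generates a slit if $\|\lambda\|_{1/2}<4$. The curve driven by $4\sqrt{1-t}$ hits $\mathbb R$ [KNK]. Lind–Marshall–Rohde [LMR] analysed regular drivers asymptotic to $\kappa\sqrt{T-t}$ for $\kappa\neq4$, and showed that $\kappa=4$ can give spirals without an endpoint.
* Lind–Rohde [LR, Theorem 4.4] proved that Loewner curvature below 8 gives a slit. Their proof reduces to Lind's theorem and uses the uniform bound $\sup LC<8$.
* Let $V_t(r)$ be the total variation of $\lambda$ on $[t-r,t]$. Shekhar–Tran–Wang [STW] proved that a driver of finite variation generates a slit if $\limsup_{r\to0}V_t(r)/\sqrt r<2$ for every $t>0$. They suggested that 2 might be optimal.
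* Zhang–Zinsmeister [ZZ] gave finer tests for simplicity, including an integral test. Those tests assume that the chain is generated by a continuous curve. Proving this is the main difficulty below.
* For $\|\lambda\|_{1/2}\le\sigma<4$, Rohde and Viklund conjectured that the optimal Hölder exponent of $\gamma$ away from $t=0$ is $1-\sigma^2/16$; see [SSV]. Smaller exponents were obtained in [RTZ] and [SSV].

### New results

**Theorem 1 (critical curvature).**

(a) *Let $\lambda\in C[0,T)\cap C^2(0,T)$. Suppose that $LC\le8$ near $T$ and that*
$$\int^{T}\frac{8-LC(t)}{T-t}\,dt$$
*diverges at $T$. Then $\lambda$ extends continuously to $[0,T]$ and generates a slit.*

(b) *Let $\varepsilon:(0,1)\to[0,4]$ be nondecreasing, with $\int_0\varepsilon(r)\,dr/r<\infty$. Then there are $T\in(0,1)$ and $\lambda\in C[0,T]\cap C^\infty[0,T)$ with*
$$0<LC(t)<8-\varepsilon(T-t),$$
*such that $\gamma(t)$ has no limit as $t\uparrow T$ and $K_T$ contains a disc.*

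By (b), the pointwise bound $LC<8$ does not by itself give a slit, so the hypothesis of [LR, Theorem 4.4] must be read as a uniform bound. Part (a) follows from a criterion that needs neither smoothness nor uniformity in $t$.

**Theorem 2 (finite variation).** *Let $\lambda\in C[0,T]$. Suppose that for each $t\in(0,T]$ there is $r_t\in(0,t]$ with $V_t(r_t)<\infty$ and*
$$\limsup_{\delta\to0}\int_\delta^{r_t}\Big(4-\frac{V_t(r)}{\sqrt r}\Big)\frac{dr}{r}=+\infty .$$
*Then $\lambda$ generates a slit.*

The integrand may change sign. In particular, the constant 2 of [STW] can be replaced by 4, and the driver $4\sqrt{1-t}$ shows that 4 is optimal.

The next result is an endpoint form of Lind's theorem. It does not assume finite variation.

**Theorem 3 (critical modulus of continuity).** *Let $\varepsilon:(0,1)\to[0,4]$ be nondecreasing, and suppose that $\varepsilon(r)\log^2r$ has a limit in $[0,\infty]$ as $r\to0$. Consider the drivers satisfying*
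$$|\lambda(t)-\lambda(t')|\le\big(4-\varepsilon(|t-t'|)\big)\sqrt{|t-t'|}\tag{1.1}$$
*whenever $|t-t'|$ is sufficiently small. All of them generate slits if and only if $\int_0\varepsilon(r)\,dr/r=\infty$.*

For example, write $\ell=\log(1/r)$. In Theorems 1 and 3 a deficit $c/(\ell\log\ell)$ suffices for every $c>0$, whereas a deficit $C/(\ell\log^2\ell)$ suffices for no $C$.

**Theorem 4 (optimal Hölder exponent).** *There is an absolute constant $\sigma_0<4$ with the following property. Let $0<\sigma<4$ and $\|\lambda\|_{1/2}\le\sigma$. Suppose that $\sigma\ge\sigma_0$ or that $\lambda$ is monotone. Then $\gamma$ is Hölder continuous with exponent $1-\sigma^2/16$ on $[\delta,T]$ for every $\delta>0$. This exponent is optimal.*

If $0<LC\le K<8$, then $\lambda$ is monotone and $\|\lambda\|_{1/2}\le\sqrt{2K}$ [LR, Lemma 4.5]. So the optimal exponent under this curvature bound is $1-K/8$. We do not settle the Rohde–Viklund conjecture for non-monotone drivers with $\sigma<\sigma_0$.

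**Method.** We show that the reverse flow shrinks connected sets, by bounding from below the Green energy of *every* probability measure on them. The tools are Hadamard's variational formula, together with the Riccati method and IMS localization from the theory of Schrödinger operators. The logarithmic time change comes from [KNK, LMR]. Estimating from the last zero of the real part is as in [RTZ].

## 2. The reverse flow

Fix $t$ and put $U(r)=\lambda(t)-\lambda(t-r)$. For $z\in H_{t-r_0}$, the *trajectory*
$$Z(r)=X(r)+iY(r)=g_{t-r}(z)-\lambda(t-r),\qquad r_0\le r\le t,$$
solves $dZ=dU-2\,dr/Z$. Dots denote $d/dr$. We have
$$\dot Y=\frac{2Y}{|Z|^2},\qquad 0<\frac{d}{dr}Y^2\le4.\tag{2.1}$$
If $X$ has no zero in $(q,r)$, then
$$|X(r)|+\int_q^r\frac{2|X|}{|Z|^2}=|X(q)|\pm\big(U(r)-U(q)\big).\tag{2.2}$$
In particular, $|X(r)|\le|U(r)-U(q)|$ if $q$ is the last zero of $X$ up to time $r$.

If $U$ has finite variation, then regardless of zeros,
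$$|X(r)|+\int_q^r\frac{2|X|}{|Z|^2}\le|X(q)|+V_t(r)-V_t(q).\tag{2.3}$$
To see this, apply the chain rule to $\sqrt{X^2+\eta}$ and let $\eta\downarrow0$.

Let $\Upsilon_t(z)=\operatorname{Im}g_t(z)/|g_t'(z)|$. By Koebe's theorem it is comparable to $\operatorname{dist}(z,\partial H_t)$. Differentiating the Loewner equation gives
$$\Upsilon_{t-r_0}(z)=\operatorname{Im}z\cdot\exp\Big(-\int_{r_0}^t\dot Y^2\,dr\Big).\tag{2.4}$$

Put $F(t,y)=g_t^{-1}(\lambda(t)+iy)$. The trajectory of this point starts from $Z(0)=iy$.

**Lemma 5.** *Suppose that for each $t\in(0,T]$ and all sufficiently small $r>0$, the point $g_{t-r}(F(t',y))$ has a limit in $\mathbb H$ as $(t',y)\to(t,0)$. Then $\lambda$ generates a slit.*

*Proof.* By (2.1) and (2.2), $F(t',y)\to\lambda(0)$ as $(t',y)\to(0,0)$. Together with the hypothesis, this shows that $F$ extends continuously to $y=0$. Put $\gamma(t)=F(t,0)$. Then $\gamma(t)\notin H_t$, while $\gamma(t)\in H_{t'}$ for every $t'<t$. So $\gamma$ is injective and $\gamma(0,T]\subset\mathbb H$.

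By [RS, Theorem 4.1], if $\gamma(t)=\lim_{y\to0}F(t,y)$ exists and is continuous, then $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$. Here that set is connected. ∎

Let $\beta(z,w)=|z-w|/|z-\bar w|$ be the pseudo-hyperbolic metric. It is complete on $\mathbb H$. Given a probability measure $\mu$ on initial values, $\langle\cdot\rangle$ denotes the average over the corresponding trajectories.

**Lemma 6.** *Let $E\subset\mathbb H$ be a path-connected set of initial values at time $r_0$, and let $E(r_1)$ be its image at time $r_1$. Suppose that*
$$\int_{r_0}^{r_1}\langle\dot Y\rangle^2dr\ge M$$
*for every compactly supported probability measure on $E$. Then $\operatorname{diam}_\beta E(r_1)\le5e^{-M}$.*

*Proof.* Let $G=-\log\beta\ge0$. Two distinct trajectories satisfy Hadamard's formula
$$\frac d{dr}G(Z_1,Z_2)=\operatorname{Re}\Big(\frac2{Z_1\bar Z_2}-\frac2{Z_1Z_2}\Big)=\dot Y_1\dot Y_2 .$$
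Hence $\iint G\,d\nu\,d\nu\ge M$ for every nonatomic, compactly supported probability measure $\nu$ on $E(r_1)$.

Take two points of $E(r_1)$ at distance $x_0>0$ and join them by a path in $E(r_1)$. For $0\le x\le x_0$, let $w_x$ be the first point of the path at distance $x$ from its start. Then $\beta(w_x,w_{x'})\ge|x-x'|$. Let $\nu$ be the law of $w_x$ for uniformly distributed $x$. We obtain $M\le\log(1/x_0)+3/2$. ∎

## 3. A Hardy inequality along trajectories

Put $r=e^s$. For functions of $s$, primes denote $d/ds$. Define
$$\xi=\frac{|X|}{\sqrt r},\quad W=\frac Y{\sqrt r},\quad \xi+iW=Re^{i\theta},\quad a=\frac{4\cos\theta}R,\quad b=\frac{4\sin\theta}R,$$
so that $0<\theta\le\pi/2$. For a chosen time $q$ and $r\geq q$, put
$$A=\frac1{\sqrt r}\int_q^r\frac{2|X|}{|Z|^2}\ \ge0,\qquad \Delta=4-\xi-A,\qquad n=(1-4/R^2)_+ .$$
Then
$$2A'+A=a,\quad 2W'+W=b,\quad \xi a+Wb=4,\quad \dot Y=\frac b{2\sqrt r},\quad \frac{W'}W\ge-\frac n2.\tag{3.1}$$
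We may also measure $r$ from a different origin when forming these variables.

The relation $b=2W'+W$ gives
$$b^2\ge W^2+2(W^2)'=Wb+(W^2)'.\tag{3.2}$$
The same inequality holds for $\langle b\rangle$ and $\langle W\rangle$. Consequently $h=\langle W+b\rangle$ satisfies
$$\int_{s_0}^{s_1}h^2\,ds\le16\int_{e^{s_0}}^{e^{s_1}}\langle\dot Y\rangle^2dr+4\langle W(s_0)\rangle^2.\tag{3.3}$$

A *test function* on a compact interval is a Lipschitz function vanishing at both endpoints.

**Lemma 7.** *If a trajectory satisfies $\int_I(W+b)\,ds\le1/20$, then every test function $\varphi$ on $I$ satisfies*
$$\int_I\Big(\Delta+\frac{n^2}{200}\Big)\varphi^2\le101\int_I\varphi'^2 .$$

*Proof.* Put $j=\frac14(6-A)_+\in[0,\frac32]$ and $P=\frac83(1-j^3)$. Then $P'=j^2(a-A)$. Since $\sqrt{\xi a}=2\cos\theta$,
$$P'-\Delta=(\sqrt\xi-j\sqrt a)^2+(1-j)\big((1+j)A-4\big)-4j(1-\cos\theta).$$
The middle term equals $2(1-j)^2(1+2j)$ if $A\le6$, and equals $A-4\ge2$ if $A\geq 6$. Thus
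$$P'-\Delta\ge Q-6\sin^2\theta,\qquad Q:=(\sqrt\xi-j\sqrt a)^2+2(1-j)^2 .$$

Since $|P|\le\frac{38}3|1-j|$, we have $P^2\le81Q$. If $R\ge2$, then
$$n\le2|1-2j/R|+2|1-j|,\qquad(\sqrt\xi-j\sqrt a)^2=R\cos\theta\,(1-2j/R)^2 .$$
This gives $n^2\cos\theta\le4Q$, and hence $n^2\le4Q+\sin^2\theta$. If $R<2$, then $n=0$. As $Wb=4\sin^2\theta$, we obtain in all cases the Riccati inequality
$$\Delta+\frac{P^2+n^2}{100}\le P'+2Wb.\tag{3.4}$$

Multiply (3.4) by $\varphi^2$ and integrate over $I$. For the first term on the right,
$$\int P'\varphi^2=-2\int P\varphi\varphi'\le\frac1{100}\int P^2\varphi^2+100\int\varphi'^2 .$$
For the second, (3.1) gives $-(\sqrt W|\varphi|)'\le\sqrt W(|\varphi'|+n|\varphi|)$. Integrate up to the right endpoint of $I$ and apply Cauchy–Schwarz:
$$\sup_IW\varphi^2\le2\int W\cdot\int(\varphi'^2+n^2\varphi^2).$$
Since $4\int W\int b\le1/400$, it follows that $2\int Wb\,\varphi^2\le\frac1{400}\int(\varphi'^2+n^2\varphi^2)$. These estimates prove the lemma. ∎

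## 4. Proofs of Theorems 2 and 1(a)

**Proof of Theorem 2.** Fix $t>0$ and $0<r_1\le r_t$, and write $V=V_t$. For small $\delta$, take as initial values at time $\delta$ the rectangle
$$E=\{|X|<V(\delta)+\sqrt\delta,\ \ 0<Y<3\sqrt\delta\}.$$
By (2.1), (2.2) and continuity of $\lambda$, the set $E$ contains $g_{t-\delta}(F(t',y))-\lambda(t-\delta)$ for all $(t',y)$ close enough to $(t,0)$. By Lemma 5, it suffices to show that $\operatorname{diam}_\beta E(r_1)\to0$ along some sequence $\delta\to0$.

Let $s_0=\log\delta$ and $s_1=\log r_1$, and take $q=\delta$. By (2.3), every trajectory from $E$ satisfies
$$\Delta(s)\ge d(s):=4-\frac{V(r)+\sqrt\delta}{\sqrt r}.$$
The function $d$ is the same for all trajectories.

Let $\mu$ be a compactly supported probability measure on $E$, and put $\Theta(s)=\int_{s_0}^sh$. Fix a smooth $\chi$ supported in $[0,1/20]$ with $\int\chi^2=1$. For $\tau\in\mathbb R$ define
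$$\varphi_\tau(s)=\psi(s)\,\chi(\Theta(s)-\tau),\qquad\psi(s)=\min(1,\,s-s_0,\,s_1-s).$$
Unless it vanishes identically, $\varphi_\tau$ is a test function on the interval
$$I_\tau=\{s\in[s_0,s_1]:0\le\Theta(s)-\tau\le1/20\}.$$
Since $\int_{I_\tau}h\le1/20$, at least one trajectory satisfies the hypothesis of Lemma 7 on $I_\tau$. Therefore $\int d\,\varphi_\tau^2\le101\int\varphi_\tau'^2$ for every $\tau$.

Integrate this inequality in $\tau$, using
$$\int\varphi_\tau^2\,d\tau=\psi^2,\qquad\int\varphi_\tau'^2\,d\tau=\psi'^2+\psi^2h^2\int\chi'^2.$$
Since $d\le4$, we get $\int_{s_0}^{s_1}d(s)\,ds\le C+C\int_{s_0}^{s_1}h^2\,ds$. By (3.3),
$$\int_\delta^{r_1}\Big(4-\frac{V(r)}{\sqrt r}\Big)\frac{dr}r\le C+C\int_\delta^{r_1}\langle\dot Y\rangle^2dr,$$
with an absolute constant $C$. The left side does not depend on $\mu$ and is unbounded above as $\delta\to0$. Lemma 6 completes the proof. ∎

**Proof of Theorem 1(a).** For $0<t<T$ we have $V_t(r)=O(r)$, so only $t=T$ needs attention. If $\lambda'\lambda''\le0$ near $T$, then $\lambda'$ is bounded there and Theorem 2 applies.

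Otherwise, after replacing $\lambda$ by $-\lambda$ if necessary, there is $t_0$ with $\lambda'(t_0)>0$, $\lambda''(t_0)>0$, and $LC\le8$ on $[t_0,T)$. As long as both derivatives stay positive, $\lambda''\ge\lambda'^3/8\ge\lambda'(t_0)^3/8$. Hence they stay positive on $[t_0,T)$.

Put $\kappa(r)=8-LC(T-r)\in[0,8)$ and $\bar\kappa(r)=r^{-1}\int_0^r\kappa$. From $(\lambda'^{-2})'=-2/LC$ we get
$$\lambda'(T-r)^{-2}\ge\int_0^r\frac2{8-\kappa}\ge\frac r4\Big(1+\frac{\bar\kappa(r)}8\Big).$$
Since $(1+x)^{-1/2}\le1-x/4$ on $[0,1]$, this gives $\lambda'(T-r)\le2r^{-1/2}(1-\bar\kappa(r)/32)$. So $\lambda$ extends continuously to $T$, and
$$4-\frac{V_T(r)}{\sqrt r}\ge\frac1{16\sqrt r}\int_0^r\frac{\bar\kappa(q)}{\sqrt q}\,dq .$$
By hypothesis $\int_0\kappa\,dr/r=\infty$. Applying Tonelli's theorem twice shows that the integral of the right side against $dr/r$ also diverges. Theorem 2 applies. ∎

## 5. Sufficiency in Theorem 3

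If the Dini integral diverges, the limit in Theorem 3 must be infinite:
$$\varepsilon(r)\log^2r\to\infty.\tag{5.1}$$
In this section we assume (1.1) and (5.1), and consider only times $r$ so small that (1.1) applies. Divergence is used only in the last step.

Without finite variation, (2.3) is unavailable, so we must control what happens at zeros of $X$.

**Lemma 8.** *Suppose that $\Delta\ge0$ on $I=[s_0,s_1]$ and $|I|\le L$, where $L\ge2$.*

(a) *We have $W(s_1)\ge L^{-N_0}\min(1,\max_IW)$, with $N_0$ an absolute constant.*

(b) *If $|I|=L$ and $\Delta\ge1000/L^2$ on $I$, then $\max_IW\ge1/(60L)$.*

*Proof.* By (3.1), $\int_J(W+b)\le3L\max_JW$ for every subinterval $J\subset I$. So Lemma 7 applies to $J$ whenever $W\le1/(60L)$ on $J$. Taking $\varphi$ to be a half-period of a sine proves (b), because $101\pi^2<1000$.

For (a), let $w=\min(1/(60L),\max_IW)$. We may assume $W(s_1)<w$. Let $J$ run from the last time at which $W=w$ to $s_1$, and let $x$ denote the distance to $\partial J$. Lemma 7 with $\varphi=\min(x,\sqrt x)$ gives $\int_{x\ge1}n^2x\le C\log L$. Hence
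$$\log\frac w{W(s_1)}\le\int_Jn\le2+\Big(\int_{x\ge1}n^2x\Big)^{1/2}\Big(\int_{x\ge1}\frac1x\Big)^{1/2}\le C\log L.\qquad∎$$

**Lemma 9.** *There are $N$ and $r_2>0$, independent of $t$ and of the trajectory, with the following property. If $Z(\rho)=iy$ and $0<r\le\min(r_2,t-\rho)$, then*
$$\text{(i)}\ \ Y(\rho+r)\ge\frac{\sqrt r}{(2+\log_+(r/y^2))^N},\qquad\text{(ii)}\ \ Y(\rho+r)\ge\frac{\sqrt r}{\log^N(1/r)}.$$

*Proof.* Shift time so that $\rho=0$. Put $\Lambda=2+\log_+(r/y^2)$ for (i), and $\Lambda=\log(1/r)$ for (ii). Let $\tau=r/(17\Lambda)$.

Suppose first that there is a zero $q\le r-\tau$ of $X$ with no further zero in $(q,q+\tau)$. Take $q$ as the time origin. By (2.2) and (1.1), $\Delta(s)\ge\varepsilon(e^s)$ for $s\le\log\tau$.

* For (i), if $\tau\le y^2$ then $Y\ge\sqrt\tau$ already. Otherwise apply Lemma 8(a) on $[\log y^2,\log\tau]$, where $W\ge1$ at the left endpoint.
* For (ii), apply both parts of Lemma 8 on $[2\log\tau,\log\tau]$. This is permitted by (5.1) when $r_2$ is small.

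In both cases $Y(r)\ge Y(q+\tau)\ge\sqrt r\,\Lambda^{-N}$ for a suitable $N$.

If there is no such zero, then $X^2\le16\tau$ on $[0,r]$. Thus $\dot Y/Y\ge2/(17\tau)$ as long as $Y^2\le\tau$, and so
$$Y(r)\ge\min\big(\sqrt\tau,\ Y(r/2)e^\Lambda\big).$$
This proves (i), since $ye^\Lambda\ge\sqrt r$. It also proves (ii) provided that $Y(r/2)\ge r/2$.

For small $r_2$, inequality (ii) implies $Y(r)\ge r$. Moreover $Y(2^{-k}r)\ge y\ge2^{-k}r$ for large $k$. Downward induction on $k$ removes the proviso. ∎

**Lemma 10.** *For all sufficiently large $\ell$, all $t\ge e^{-\ell}$, and every compactly supported probability measure on initial values $Z(0)\in i(0,\infty)$,*
$$\int_{-2\ell}^{-\ell}h^2\,ds\ge c\min\big(\ell\,\varepsilon(e^{-2\ell}),1\big),$$
*where $c>0$ is absolute.*

*Proof.* Put $d(s)=4-|U(e^s)|e^{-s/2}$, so that $d(s)\ge\varepsilon(e^s)\geq0$. Call an interval $J$ *oscillatory* if some test function on $J$ satisfies $\int d\,\varphi^2>133\int\varphi'^2$. We first prove:

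$(*)$ *If $J$ is oscillatory, then each trajectory either satisfies $\int_J(W+b)>1/20$ or has a zero $\rho$ of $X$ with $\log\rho\in J$.*

Suppose that both alternatives fail. Let $s_0$ be the left endpoint of $J$, and take $q=e^{s_0}$. Since $|X(q)|$ and $|U(q)|$ are at most $4\sqrt q$, (2.2) gives $\Delta\ge d-8e^{-(s-s_0)/2}$. Also $\varphi(s)^2\le(s-s_0)\int\varphi'^2$, so
$$\int8e^{-(s-s_0)/2}\varphi^2\le32\int\varphi'^2.$$
Lemma 7 now gives $\int d\,\varphi^2\le133\int\varphi'^2$, a contradiction. This proves $(*)$.

Define $L$ by $1600/L^2=\min(\varepsilon(e^{-2\ell}),1/\ell)$. By (5.1), $40\sqrt\ell\le L=o(\ell)$. The interval $[-2\ell,-\ell]$ contains $\lfloor\ell/(3L)\rfloor$ nonoverlapping intervals of length $3L$. It therefore suffices to prove, for each such interval $I$, that
$$\int_Ih^2\ge c/L.\tag{5.2}$$

Let $J$ be the middle third of $I$. It is oscillatory, because $1600>133\pi^2$. Write $J^+=J+[0,1]$ and $\eta=\ell^{-1/10}$. By Lemma 9(ii), every trajectory satisfies
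$$W\ge(2\ell)^{-N}\quad\text{on }I.\tag{5.3}$$

*Case 1: $d\le\eta$ on $J^+$.* Consider a trajectory with a zero $\rho$ such that $\log\rho\in J$. Rescale time by $\rho$ and space by $\sqrt\rho$, so that $\rho=1$. On $[1,e]$, the function $U$ has constant sign and $(4-\eta)\sqrt r\le|U(r)|\le4\sqrt r$. By (2.2),
$$|X(1+x)|\le2x+2\eta\le4\max(x,\eta),\qquad0\le x\le1/10.$$

We claim that $Y(1+\eta)\ge\eta$. Otherwise $\dot Y/Y\ge2/(17\eta^2)$ on $[1,1+\eta]$. Then (5.3) gives $Y(1+\eta)\ge(2\ell)^{-N}e^{2/(17\eta)}>1$ for large $\ell$, a contradiction.

If $Y(1+x)=x$ for some $x\in[\eta,1/10]$, then $\dot Y(1+x)\ge2/(17x)>1$. Thus $Y(1+x)\ge x$ throughout this range, and $Y(1.1)\ge0.1$. Since $Y$ increases,
$$\int_{J^+}W\,ds\ge0.1\int_{1.1}^er^{-3/2}\,dr>\frac1{20}.$$
Together with $(*)$, this shows that every trajectory has $\int_I(W+b)\ge1/20$. Averaging and applying Cauchy–Schwarz gives (5.2).

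*Case 2: $d(s_*)>\eta$ for some $s_*\in J^+$.* By (1.1), $d$ is Hölder-½ with an absolute constant. Hence $\int_{s_*-1}^{s_*+1}d(s)\,ds\ge c\eta^3$.

Let $M=C\eta^{-3}$, with $C$ a large absolute constant. The tent function of height one on $J_*=[s_*-M,s_*+M]$ has $\int\varphi'^2=2/M$, so $J_*$ is oscillatory. Since $M=o(L)$, we also have $J_*^+:=J_*+[0,1]\subset I$.

If a trajectory has a zero $\rho$ with $\log\rho\in J_*$, then (5.3) and Lemma 9(i) give $Y(2\rho)\ge c\sqrt\rho\,(\log\ell)^{-N}$. Integrating over $2\rho\le r\le e\rho$ gives $\int_{J_*^+}W\,ds\ge c(\log\ell)^{-N}$. By $(*)$, we conclude that $\int_{J_*^+}h\ge c(\log\ell)^{-N}$. For large $\ell$, Cauchy–Schwarz yields
$$\int_Ih^2\ge c\,\ell^{-3/10}(\log\ell)^{-2N}\ge1/L.\qquad∎$$

**Conclusion.** Assume that $\int_0\varepsilon(r)\,dr/r=\infty$. By monotonicity,
$$\sum_k\min\big(2^k\varepsilon(e^{-2^{k+1}}),1\big)=\infty .$$
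Take $E=i(0,y_0]$ at time $0$, and sum Lemma 10 over the dyadic values of $\ell$ with $e^{-2\ell}\ge y_0^2$. Apply (3.3) with $s_0=\log y_0^2$, where $W^2\le5$, and then Lemma 6.

For fixed $0<r<t$, we find that
$$\operatorname{diam}_\beta\{g_{t-r}(F(t',y)):0<y\le y_0\}\to0\qquad(y_0\to0),$$
uniformly for $|t'-t|\le r/2$. Since $F(\cdot,y_0)$ is continuous, the hypothesis of Lemma 5 holds. So $\lambda$ generates a slit. ∎

## 6. Sharpness: Theorem 1(b) and necessity in Theorem 3

Let $\varepsilon$ be nondecreasing with $\int_0\varepsilon(r)\,dr/r<\infty$. We prescribe one trajectory and solve for the driver.

For $\ell\ge1$ put
$$\Omega(\ell)=\ell^{-3/2}+9\sum_{k\ge0}\varepsilon(e^{-2^k})\,(1+2^{-k}\ell)^{-2}.$$
Since $\sum2^k\varepsilon(e^{-2^k})<\infty$, the function $\Omega$ is smooth, decreasing and integrable. It satisfies $|\Omega^{(p)}|\le C_p\,\Omega\,\ell^{-p}$ for each $p$. The term with $2^k\le\ell<2^{k+1}$ shows that $\Omega(\ell)>\varepsilon(e^{-\ell})$.

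For $s=\log r$ near $-\infty$, define
$$W=\sqrt{5\Omega(-s)},\qquad m=\frac{W'}W,\qquad\xi=\Big(\frac4{1+2m}-W^2\Big)^{1/2},\qquad v=\xi'+(1+m)\xi .$$
As $s\to-\infty$ we have $W\to0$, and $m^2,m',m''$ are $O(s^{-2})=o(W^2)$. It follows that $\xi',\xi''=o(W^2)$ and $(1+m)^2\xi^2=4-W^2+o(W^2)$. Hence
$$v=2-\big(\tfrac14+o(1)\big)W^2,\qquad v'=o(W^2).$$

For small $T$, set
$$U(r)=\int_0^r\frac{v(\log q)}{\sqrt q}\,dq,\qquad\lambda(t)=U(T)-U(T-t).$$
Since $\xi^2+W^2=4/(1+2m)$, direct substitution shows that $Z=\sqrt r(\xi+iW)$ solves $\dot Z=\dot U-2/Z$ on $(0,T]$.

*Curvature.* We have $\ddot U=r^{-3/2}(v'-v/2)<0$ and
$$LC(T-r)=\frac{v^3}{v/2-v'}=8-(2+o(1))W^2 .$$
So $0<LC(T-r)<8-\varepsilon(r)$ if $T$ is small.

*Modulus of continuity.* Since $v<2$ and $m\to0$,
$$4\sqrt r-U(r)\ge\int_{r/4}^r\frac{2-v(\log q)}{\sqrt q}\,dq=\big(\tfrac14+o(1)\big)W^2\sqrt r\ge\Omega(\log(1/r))\sqrt r .$$
The function $U$ is increasing and concave, so $|U(r)-U(r')|\le U(|r-r'|)$. Thus (1.1) holds, even with the larger deficit $\Omega(\log(1/r))$. This deficit satisfies (5.1), so Lemma 9 applies to $\lambda$.

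*The hull contains a disc.* Let $z_0=Z(T)$. Then $g_t(z_0)=Z(T-t)+\lambda(t)$ for $t<T$, so $\operatorname{Im}g_t(z_0)\to0$ as $t\uparrow T$. On the other hand,
$$\int_0^T\dot Y^2dr=\frac14\int_{-\infty}^{\log T}W^2(1+2m)^2\,ds<\infty .$$
By (2.4), a fixed disc $B$ about $z_0$ lies in $H_t$ for all $t<T$. By Harnack's inequality, $\operatorname{Im}g_t\to0$ on $B$. Hence $B\subset K_T$, and $\lambda$ does not generate a slit. This completes the proof of Theorem 3.

*The trace has no endpoint.* By Theorem 2, $\lambda$ generates a slit $\gamma$ on $[0,t]$ for each $t<T$. Suppose that $\gamma(t)\to p$ as $t\uparrow T$. For each small $r$, Lemma 9(ii), (2.1) and (2.2) show that $g_{T-r}(\gamma(t))$ stays in a compact subset of $\mathbb H$ as $t\uparrow T$. Hence $p\in H_{T-r}$.

Therefore $\gamma(0,T)\cup\{p\}$ is a slit. It is contained in $K_T$ and contains every $K_t$ with $t<T$, so it has the same half-plane capacity as $K_T$. By strict monotonicity of capacity it equals $K_T$, which contradicts $B\subset K_T$. This proves Theorem 1(b). ∎

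## 7. Proof of Theorem 4

Put $\alpha=1-\sigma^2/16$. We shall prove that the trajectory from $Z(0)=iy$ satisfies
$$\int_0^t\dot Y^2\,dr\ge\alpha\log(t/y^2)-C\qquad(y^2\le t).\tag{7.1}$$

This implies the Hölder estimate. Indeed, for $t\ge\delta\geq y^2$, (2.4) gives $y|\partial_yF(t,y)|\le Cy^{2\alpha}$, and hence $|F(t,y)-\gamma(t)|\le Cy^{2\alpha}$. Let $t'=t+y^2$. By (2.1) and (2.2), the point $g_t(F(t',y))$ lies within bounded hyperbolic distance of $\lambda(t)+iy$. Koebe distortion gives $|F(t',y)-F(t,y)|\le Cy^{2\alpha}$. Thus $|\gamma(t')-\gamma(t)|\le C|t'-t|^\alpha$.

**A differential inequality.** Consider an $s$-interval on which
$$\xi+A\le\sigma,\qquad W^2\le5.\tag{7.2}$$
By (3.1), $Wb=4-\xi a\ge4-(\sigma-A)(2A'+A)$. Combining this with (3.2) gives
$$b^2\ge4\alpha+(A-\sigma/2)^2+\Phi',\qquad\Phi:=(\sigma-A)^2-\frac{\sigma^2}4+W^2.\tag{7.3}$$
Here $|\Phi|\le6|A-\sigma/2|+W^2\le21$.

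**Monotone drivers.** By (2.1) and (2.3), condition (7.2) holds on $[\log y^2,\log t]$ with $q=0$. Since $\dot Y^2dr=\frac14b^2ds$, integrating (7.3) proves (7.1).

**General drivers.** We first make the boundary loss in (7.3) small. We claim that if (7.2) holds on an interval $I$ of length $L$, then
$$\int_Ib^2\ge4\alpha L-C\alpha^{1/3},\tag{7.4}$$
with an absolute constant $C$.

Put $M=\alpha^{-2/3}$. The claim is trivial if $L\le2M$. Otherwise let $I_-$ and $I_+$ be the initial and final subintervals of $I$ of length $M$. We choose a point $s_-\in I_-$ as follows.

* If $\int_{I_-}b^2\ge21$, let $s_-$ be the right endpoint of $I_-$.
* If not, (7.3) and (3.2) give $\int_{I_-}\big((A-\sigma/2)^2+W^2\big)\le C$. We can then choose $s_-\in I_-$ with $|\Phi(s_-)|\le CM^{-1/2}$.

In either case, the integral of $b^2$ over the part of $I$ to the left of $s_-$ is at least $|\Phi(s_-)|-CM^{-1/2}$. Choose $s_+\in I_+$ symmetrically, and integrate (7.3) over $[s_-,s_+]$. Adding the three pieces gives
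$$\int_Ib^2\ge4\alpha(L-2M)-CM^{-1/2},$$
which proves (7.4).

Now put $r_0=0$ and $y_k=Y(r_k)$. As long as $r_k+y_k^2\le t$, let $r_{k+1}$ be the first zero of $X$ in $[r_k+y_k^2,t]$, or $t$ if there is none. The construction stops because $y_k\ge y$. Put $L_k=\log\big((r_{k+1}-r_k)/y_k^2\big)\ge0$.

On $[r_k,r_k+y_k^2]$ we have $|Z|^2\le21y_k^2$, so this interval contributes at least $4/441$ to $\int\dot Y^2$.

On $[r_k+y_k^2,r_{k+1}]$, use $r_k$ as the time origin, and let $q$ be the last zero of $X$ in $[r_k,r_k+y_k^2]$. Then (7.2) holds by (2.1) and (2.2). Hence
$$\int_{r_k}^{r_{k+1}}\dot Y^2\,dr\ge\frac4{441}+\alpha L_k-C\alpha^{1/3}\ge\alpha(L_k+2),$$
provided that $\alpha$ is below an absolute constant. This requirement defines $\sigma_0$.

Since $y_k^2\le y^2+4r_k$,
$$\log\frac{y^2+4r_{k+1}}{y^2+4r_k}\le\log(1+4e^{L_k})\le L_k+2 .$$
On the final incomplete interval, $\log(y^2+4r)$ increases by at most $\log5$. Summing over $k$ proves (7.1).

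**Optimality** (noted in [SSV]). The monotone driver $\lambda(t)=\sigma-\sigma\sqrt{1-t}$ has norm $\sigma$. With base time $1$, the function $Z(r)=\sqrt r\,(\sigma/2+2i\sqrt\alpha)$, $0<r\le1$, is the trajectory of $\gamma(1)$. It has $\dot Y^2=\alpha/r$. By (2.4) and Koebe's theorem, $|\gamma(1)-\gamma(1-r)|\ge cr^\alpha$. ∎
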